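\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newproof{pf}{Proof}
\newcommand{\PP}{\mathbf{Pr}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\stage}[1]{\medskip\noindent\underline{\textbf{#1}}\par\nopagebreak\smallskip}

\begin{document}
\title{An optimal bound for distant set distinguishing edge colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi'_{a,r}(G)$ be the least number of colours in a proper edge colouring of $G$ under which any two vertices at distance at most $r$ see different sets of colours. Przyby{\l}o conjectured that $\chi'_{a,r}(G)\le\Delta+C$ whenever the minimum degree is at least $\delta_0$, where $C$ and $\delta_0$ depend only on $r$, and proved such a bound for minimum degree linear in $\Delta$. We prove the conjecture in a sharp form: if $\Delta$ is large in terms of $r$, then $\chi'_{a,r}(G)\le\Delta+r+1$ for every graph without isolated edges and with minimum degree at least $r$. The constant $r+1$ is best possible for every $r$, and the degree condition is best possible for $r\ge7$. The case $r=1$ confirms the conjecture of Zhang, Liu and Wang for large $\Delta$, improving the bound $\Delta+19$ of Joret and Lochet to $\Delta+2$.
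\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph with maximum degree $\Delta$ and minimum degree $\delta$. Given a proper edge colouring $c$ of $G$, the \emph{palette} $S(v)$ of a vertex $v$ is the set of colours of the edges at $v$. We say that $v$ \emph{sees} these colours and \emph{misses} the others. Two vertices are \emph{distinguished} if their palettes differ, and they are \emph{$r$-neighbours} if their distance is between $1$ and $r$. If $G$ has no isolated edges, its \emph{$r$-distant set distinguishing index} $\chi'_{a,r}(G)$ is the least number of colours with which all $r$-neighbours can be distinguished. Most attention has gone to the case $r=1$.

\begin{conjecture}[Zhang, Liu and Wang \cite{ZLW}]\label{conjZ}
If $G$ is connected and is neither $K_2$ nor $C_5$, then $\chi'_{a,1}(G)\le\Delta+2$.
\end{conjecture}

This is known, for example, for bipartite and for subcubic graphs \cite{BGLS}. For general graphs with large $\Delta$, Hatami \cite{Hatami} obtained the bound $\Delta+300$. Joret and Lochet \cite{JL} lowered it to $\Delta+19$, the best bound we know of. Przyby{\l}o proposed that a constant number of additional colours is enough at every fixed distance.

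\begin{conjecture}[Przyby{\l}o \cite{P}]\label{conjP}
For every $r\ge1$ there are $\delta_0$ and $C$ such that $\chi'_{a,r}(G)\le\Delta+C$ whenever $G$ has no isolated edges and $\delta\ge\delta_0$.
\end{conjecture}

The main theorem of \cite{P} gives $\chi'_{a,r}(G)\le\Delta+\varepsilon^{-2}(7r+200)+r+6$ for $\delta\ge\varepsilon\Delta$ and large $\Delta$. For $\delta\ge r+2$ the same paper gives $(1+o(1))\Delta$. An improved bound was announced by Kwa\'sny \cite{Kw}. We have not been able to consult its precise statement, and we know of no earlier proof of Conjecture~\ref{conjP}.

We prove that $\chi'_{a,r}(G)\le\Delta+r+1$ whenever $\delta\ge r$ and $\Delta$ is large, see Theorem~\ref{main} and Corollary~\ref{cor}. This settles Conjecture~\ref{conjP} with $\delta_0=r$, and Conjecture~\ref{conjZ} for all sufficiently large $\Delta$.

\section{Lower Bound}

It is shown in \cite{P} that Conjecture~\ref{conjP} requires $\delta_0\ge r$ for $r\ge7$, and $\delta_0\ge r-1$ for $3\le r\le6$. The additive constant is restricted as follows.

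\begin{observation}\label{lower}
For every $r\ge1$ and infinitely many $\Delta$ there is a $\Delta$-regular graph $G$ with $\chi'_{a,r}(G)\ge\Delta+r+1$.
\end{observation}
\begin{pf}
For $r=1$ take $K_{\Delta+1}$ with $\Delta$ odd. In a distinguishing colouring with $\Delta+1$ colours each colour would be missed by exactly one vertex, so each colour class would cover an odd number of vertices.

Let $r\ge2$. With $\Delta+r$ colours there are $\binom{\Delta+r}{r}=(1+o(1))\Delta^r/r!$ palettes of size $\Delta$. For infinitely many $\Delta$ there are graphs of maximum degree at most $\Delta$ and diameter at most $r$ with more vertices than this, see \cite{MS}. For $r\ge4$ take de Bruijn graphs, of order $\lfloor\Delta/2\rfloor^r$. For $r=2,3$ take polarity graphs of projective planes and generalized quadrangles, of order $(1-o(1))\Delta^r$. Any $\Delta$-regular supergraph of such a graph is as required. $\blacksquare$
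\end{pf}

\section{Switching Lemmas}

We use the following standard tools.

\begin{theorem}[\textbf{The Local Lemma}, see \cite{AS}]
Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d$ of the others. If $ep(d+1)\le1$, then with positive probability none of them occurs.
\end{theorem}

\begin{theorem}[\textbf{Read-$\kappa$ Bound}, cf.\ \cite{GLSS}]\label{read}
Let $Y$ be a sum of $[0,1]$-valued functions of independent random variables, where each variable is an argument of at most $\kappa$ summands. Then for $0<\eta\le1$ and $a>0$,
$$\PP\big(|Y-\EE Y|>\eta\,\EE Y+a\big)\le2e^{-\eta a/(2\kappa)}.$$
\end{theorem}

Indeed, Finner's inequality \cite{Finner} gives $\EE e^{\lambda Y}\le\exp((e^{\kappa\lambda}-1)\EE Y/\kappa)$ for real $\lambda$, and we apply Markov's inequality with $\kappa\lambda=\ln(1+\eta)$ and $\kappa\lambda=-\eta$.

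\begin{theorem}[Vizing, Fournier, see \cite{Fournier}]\label{vizing}
A graph of maximum degree at most $k$ whose vertices of degree $k$ are pairwise non-adjacent has a proper edge colouring with $k$ colours.
\end{theorem}

\begin{theorem}[Tutte, see \cite{LP}]\label{tutte}
A graph $J$ has a matching covering a set $W\subseteq V(J)$ if, for every $U\subseteq V(J)$, at most $|U|$ odd components of $J-U$ lie inside $W$.
\end{theorem}

This form follows from the usual one by making the order even with an extra vertex, if necessary, and turning the complement of $W$ into a clique.

From now on all colourings are proper edge colourings, and $\ell=\ln\Delta$. For a set $P$ of colours, $G_P$ is the subgraph formed by the \emph{$P$-edges}, those coloured from $P$, and $d_P(v)$ is the degree of $v$ in $G_P$. A vertex $v$ is \emph{open} in $P$ if $d_P(v)<|P|$, and \emph{mixed} in $P$ if $0<d_P(v)<|P|$. Given disjoint sets of colours, called \emph{blocks}, the \emph{profile} of $v$ is the list of the numbers $d_P(v)$ over all blocks $P$. A recolouring is \emph{within blocks} if each edge either keeps its colour or gets another colour of the same block. Such a recolouring preserves profiles.

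An \emph{$(\alpha,\beta)$-path} is a component of $G_{\{\alpha,\beta\}}$ that is a path with at least one edge. To \emph{switch} it is to interchange $\alpha$ and $\beta$ on it. This changes the palettes of its two ends and of no other vertex.

\begin{lemma}[\textbf{Halving}]\label{halving}
Let a block $P$ be divided into sides $P',P''$, and let $\pi$ be a matching between the sides that leaves at most two colours unmatched. Call a vertex \emph{mobile} if it sees exactly one colour of some pair of $\pi$. There is a recolouring within $P$, determined by independent fair coins, such that:
\begin{itemize}
\item[(a)] each coin is attached to two distinct vertices, each mobile vertex has one or two coins, and any other vertex has none and keeps its palette;
\item[(b)] each coin of $v$ has its own \emph{coin edge} at $v$, and decides from which side that edge is coloured;
\item[(c)] the remaining edges at $v$ with matched colours are divided equally between the sides.
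\end{itemize}
In particular $|d_{P'}(v)-d_{P''}(v)|\le4$, and reversing a coin of $v$ changes $d_{P'}(v)$.
\end{lemma}
\begin{pf}
Form a loopless multigraph with one edge for each $(\alpha,\beta)$-path, $\alpha\beta\in\pi$, joining the ends of that path. These paths can be switched independently. Decompose each non-trivial component of the multigraph into trails so that every vertex of odd degree is an end of exactly one trail, or take an Euler tour if all degrees are even. Then cut at one passage through each vertex of positive even degree. Every resulting trail has two different ends, and every mobile vertex is an end of one or two trails.

There are exactly two ways to switch the paths of a trail so that, at each passage through a vertex, the two paths meeting there end with colours from opposite sides. They differ on all these paths. Choose between them by a coin attached to both ends of the trail. A vertex seeing both colours of a pair has one of them on each side in any case. $\blacksquare$
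\end{pf}

To \emph{quarter} a block $P=\{1,\dots,p\}$, $p\ge100$, we apply Lemma~\ref{halving} in two steps. In the first step the sides consist of the residues $0,1$ and the residues $2,3$ modulo $4$, and the pairs are $\{1,2\},\{3,4\},\dots$ In the second step each side is halved into its two residue classes, using those of the pairs $\{2,3\},\{4,5\},\dots$ that it contains. The four residue classes then replace $P$ as blocks. We note three properties.
\begin{itemize}
\item[(Q1)] A vertex mixed in $P$ is mobile in the first step, or else it is mobile in one of the halvings of the second step, whatever the outcome of the first. Indeed, it sees exactly one of some two consecutive colours.
\item[(Q2)] A vertex mixed in $P$ is mixed in one of the quarters, since no halving leaves one side full and the other empty.
\item[(Q3)] After $i$ rounds of quartering, each part $Q$ of $P$ satisfies $\big||Q|-4^{-i}|P|\big|\le2$ and $|d_Q(v)-4^{-i}d_P(v)|\le4$ for all $v$.
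\end{itemize}

\begin{lemma}[\textbf{Thinning}]\label{thinning}
There are absolute constants $n_0,m_1$ with the following property. Let $F$ be a graph on some vertices of $G$, in which adjacent vertices have equal profiles. After each quartering, delete from $F$ the edges whose ends have different profiles. Assume that all blocks to be quartered have at least $100$ colours, and let $\mathcal P$ be a family of blocks such that every vertex of $F$ is mixed in one of them.
\begin{itemize}
\item[(i)] If $\Delta(F)\le D$, where $D\ge2n_0$, then the blocks of $\mathcal P$ can be quartered so that $\Delta(F)\le79D/80$.
\item[(ii)] If $\Delta(F)\le2n_0$, then an absolutely bounded number of rounds of quartering $\mathcal P$ can make all components of $F$ have fewer than $n_0$ vertices.
\item[(iii)] If $\Delta(F)\le2n_0$ and every vertex of $F$ is mixed in each of $m_1$ given blocks, then these can be quartered so that $\Delta(F)\le1$.
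\end{itemize}
\end{lemma}
\begin{pf}
Consider a family of $n$-element subsets of $V(F)$, $n\ge n_0$, such that the profile is constant on each set and every vertex lies in at most $2n$ sets. We show that $\mathcal P$ can be quartered so that at most $39n/40$ vertices of each set share a profile.

For each set choose a block of $\mathcal P$ in which its vertices are mixed. By (Q1), some subset $X$ of at least $n/4$ of them is mobile in one and the same halving of this block. The bad event is that more than $0.9|X|$ vertices of $X$ get the same value of $d_{P'}$ in that halving. At most $3n$ values can occur, and each vertex takes any given value with probability at most $1/2$. By Theorem~\ref{read} with $\kappa=2$, $\eta=1/2$ and $a=0.15|X|$, the bad event has probability at most $6ne^{-n/250}$. It shares coins with at most $8n^2$ other bad events. For large $n_0$ we may therefore apply the Local Lemma in the first step and then in the second. Any given profile is then absent from at least $0.1|X|\ge n/40$ vertices of the set.

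For (i), put $n=\lceil D/2\rceil$ and take a set of $n$ neighbours of each vertex that has so many. For (ii), note that each connected $n_0$-element set of $F$ meets boundedly many others. Hence these sets fall into boundedly many families of disjoint sets. Spend one round on each family, ignoring sets that are already split. By (Q2) the hypothesis on $\mathcal P$ persists.

For (iii), consider the triples consisting of a vertex and two of its neighbours. Each vertex lies in at most $6n_0^2$ triples. By (Q1), for each triple there is a step in which, for at least $m_1/2$ of the blocks, some halving has a mobile vertex of the triple. Reversing a coin of that vertex changes its value of $d_{P'}$ and leaves the value of another vertex of the triple unchanged. So the three values agree in all these halvings with probability at most $2^{-m_1/2}$. This event shares coins with $O(m_1n_0^2)$ others. For large $m_1$ the Local Lemma applies in both steps. $\blacksquare$
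\end{pf}

Suppose now that the vertices of a graph $H$ are partitioned into \emph{clusters}. A vertex that is alone in its cluster is \emph{unclustered}. A colouring is \emph{good} if the members of each cluster have pairwise different palettes.

Fix a good colouring and colours $\alpha,\beta$. Two members of a cluster are \emph{linked} if interchanging $\alpha$ and $\beta$ turns the palette of one into that of the other. Every vertex has at most one link, and linked vertices are ends of $(\alpha,\beta)$-paths. Joining these paths along links gives \emph{$(\alpha,\beta)$-strings}. A string is either closed or has two unlinked \emph{ends}. If we switch all paths of a string, its linked vertices exchange palettes in pairs, and apart from them only its ends change their palettes. The colouring remains good: if a changed palette became equal to an unchanged one in the same cluster, the two vertices would have been linked.

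\begin{lemma}[\textbf{Separation}]\label{separation}
Let $b$ be sufficiently large and let $H$ have a colouring with $b$ colours. Call a vertex open if its degree is less than $b$. Suppose that:
\begin{itemize}
\item every vertex $x$ with $d(x)\ge\sqrt b$ has at least $b^{-1/5}d(x)$ open neighbours;
\item each cluster has at most $s=\lfloor b^{1/20}\rfloor$ vertices and does not contain both ends of an isolated edge;
\item every clustered vertex is open and has positive degree.
\end{itemize}
Then $H$ has a good colouring with the same $b$ colours.
\end{lemma}
\begin{pf}
We use induction on the number of clustered vertices. Remove a vertex $u$ from a cluster $K$ with $|K|\ge2$, and put $K'=K\setminus\{u\}$. Goodness and strings will refer to the new clusters, for which a good colouring exists. Suppose for a contradiction that in every good colouring $u$ has a \emph{twin}, that is, a (unique) vertex $v\in K'$ with $S(v)=S(u)$.

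Call a pair $\{\alpha,\beta\}$ \emph{free} if $u$ sees exactly one of its colours and $S(u)\triangle\{\alpha,\beta\}$ is not a palette in $K'$. Then:
\begin{equation}\label{lock}
\text{for a free pair, the string with end $u$ has the twin $v$ as its other end.}
\end{equation}
Indeed, $v$ is unlinked, and after this string is switched only $v$ can be the twin of $u$. We call this switch a \emph{move}. It leaves the set of palettes of $K'\setminus\{v\}$ unchanged. A colour is \emph{fresh} for a cluster if it lies in no two-element symmetric difference of palettes of its members. At most $s^2$ colours are not fresh for a given cluster. If a move involves a colour fresh for a cluster disjoint from $K$, then it changes no palette in that cluster.

Put $h=\lceil\sqrt b\rceil$. We choose a colour $\alpha$, some open vertices $w\notin K$ called \emph{witnesses}, and paths $Q_w$ from $u$ to them.

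\emph{Case 1: $d(u)\ge\sqrt b$.} Let $\alpha$ be missed by $u$. Choose $10s$ open neighbours $w\notin K$ of $u$, and let $Q_w=uw$.

\emph{Case 2: $d(u)<\sqrt b$.} Since $uv$ is not an isolated edge, $u$ has a neighbour $x\ne v$. Let $\alpha=c(ux)$. If $d(x)\le b/2$, there is a colour $\beta$ missed by $u$ and $x$ such that $\{\alpha,\beta\}$ is free and $x$ is unlinked. The edge $ux$ is then a whole string, contrary to (\ref{lock}). So $d(x)>b/2$. Choose $3h$ open neighbours $w\notin K$ of $x$ such that $u$ misses $c(xw)$, and let $Q_w=uxw$.

Call a colour $\beta$ \emph{opposite} if $u$ sees exactly one of $\alpha,\beta$. The last edge of $Q_w$ has an opposite colour $\beta_w$, and these colours are distinct. There are at least $\sqrt b$ opposite colours in Case~1 and at least $b-h$ in Case~2. This is far more than $s^2$ times the number of witnesses, which justifies the choices below.

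\emph{Step 1.} Choose a free pair $\{\alpha,\alpha'\}$ such that $\alpha'$ differs from all $\beta_w$ and is fresh for the clusters of all witnesses. Make this move and rename $\alpha'$ as $\alpha$. The description above still holds, and now $\alpha$ is fresh for these clusters.

\emph{Step 2.} Each witness $w$ that sees $\alpha$ misses some colour $\xi_w$, and is an end of an $(\alpha,\xi_w)$-string. Discard $w$ if this string contains an edge at $u$. At most two witnesses are discarded for each value $\xi$ of $\xi_w$. By (\ref{lock}) none is discarded if $\{\alpha,\xi\}$ is free, and in Case~1 none is discarded if $\xi$ is not opposite. So we discard at most $2s$ witnesses in Case~1 and at most $2s+2h$ in Case~2. Discard also the at most $2s$ witnesses for which $\beta_w$ lies in a two-element set $S(u)\triangle S(z)$ with $z\in K'$.

Fix a remaining witness $w$ and put $\beta=\beta_w$. If $w$ sees $\alpha$, switch its $(\alpha,\xi_w)$-string. Now $w$ misses $\alpha$, while $S(u)$ and the colours on $Q_w$ are unchanged. The pair $\{\alpha,\beta\}$ is free. For a vertex of $K'$ with palette $S(u)\triangle\{\alpha,\beta\}$ would previously have had this palette or $S(u)\triangle\{\xi_w,\beta\}$, and both were excluded.

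\emph{Step 3.} Choose distinct colours $\alpha_1,\alpha_2\ne\beta$, fresh for the cluster of $w$, such that $\{\alpha,\alpha_1\}$ and $\{\alpha,\alpha_2\}$ are free. Make the moves
$$\{\alpha,\alpha_1\},\quad\{\alpha_1,\beta\},\quad\{\beta,\alpha_2\},\quad\{\alpha_2,\alpha\}.$$
If $S$ is the palette of $u$ beforehand, these take it to $S\triangle\{\alpha,\alpha_1\}$, $S\triangle\{\alpha,\beta\}$, $S\triangle\{\alpha,\alpha_2\}$ and $S$. So each pair is free when it is used. No palette in the cluster of $w$ changes. The last edge of $Q_w$ gets colour $\alpha_1$ in the second move and keeps it, and in Case~2 the edge $ux$ returns to colour $\alpha$. Since $w$ misses $\alpha$ and is unlinked, $Q_w$ is now a whole $(\alpha,\alpha_1)$-string. This contradicts (\ref{lock}). $\blacksquare$
\end{pf}

\begin{lemma}[\textbf{Spreading}]\label{spreading}
Let $\tau$ be fixed and $\Delta$ large. Let $H$ have a good colouring from a set of at most $2\Delta$ colours, partitioned into blocks of size at least $k$. Suppose that every cluster has at most two vertices or consists of leaves. Let $R$ be a set of unclustered vertices. For each $v\in R$ let $T(v)$ stand either for the set of colours seen by $v$ or for the set of colours missed by $v$, and assume $|T(v)|\le\tau$.

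Let $\mathcal X$ be a family of subsets of $R$, each of size $\Delta^{O(1)}$, with each vertex in $\Delta^{O(1)}$ of them. Let $\mathcal Z$ be a family of $\Delta^{O(1)}$ sets of at most $k/(2\tau)$ colours each. Then there is a good recolouring within blocks such that, for all $X\in\mathcal X$, $Z\in\mathcal Z$ and $0\le j\le\tau$,
$$\big|\{v\in X:\ T(v)\subseteq Z,\ |T(v)|\ge j\}\big|\le3|X|\,(2\tau|Z|/k)^j+\ell^5.$$
\end{lemma}
\begin{pf}
In a block $P$ with $2^a\le|P|<2^{a+1}$, identify the first $2^a$ colours with $\{0,1\}^a$ and take the $a$ perfect matchings in the coordinate directions. Then do the same with the last $2^a$ colours. Treating the blocks in parallel, we obtain matchings of colours $\pi_1,\dots,\pi_L$ with $L=O(\ell)$.

The \emph{ideal process} acts on a set $T$ of at most $\tau$ colours. In round $i$ it interchanges the colours of each pair of $\pi_i$ independently with probability $1/2$. Let $x(\alpha)$ be the probability that $\alpha$ is in the current set. Initially $\PP(U\subseteq T)\le\prod_{\alpha\in U}x(\alpha)$ for all $U$. A random interchange of $\alpha,\beta$ preserves this, since it replaces $x(\alpha)$ and $x(\beta)$ by their mean, whose square is at least $x(\alpha)x(\beta)$. At the end $x(\alpha)\le2\tau/k$ for every $\alpha$. Hence the final set lies in $Z$ with probability at most $(2\tau|Z|/k)^{|T|}$.

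We imitate round $i$ in $H$. Form the strings for all pairs of $\pi_i$, with one change: in a cluster of two vertices, choose one pair of $\pi_i$ of which each of them sees exactly one colour, and not the same one, and link them for this pair only. If there is no such pair, they get no link, as no switches can make their palettes equal. Any set of these strings can be switched simultaneously without destroying goodness. Switch each of them independently with probability $1/2$. Then each $T(v)$, $v\in R$, performs one round of the ideal process, and each string affects at most two vertices of $R$.

Let $\varphi_i(T)$ be the probability that the ideal process, started at $T$ after round $i$, ends inside $Z$. Let $Y_i$ be the sum of $\varphi_i(T(v))$ over $v\in X$ with $|T(v)|\ge j$, taken after round $i$. Given the colouring before round $i$, we have $\EE Y_i=Y_{i-1}$. By Theorem~\ref{read} with $\kappa=2$, the event $Y_i>(1+1/L)Y_{i-1}+\ell^3$ has probability $e^{-\Omega(\ell^2)}$. It depends only on the strings with an end in $X$, so it is independent of all but $\Delta^{O(1)}$ such events. By the Local Lemma we can avoid all these events in each round in turn. Finally $Y_L\le e(Y_0+L\ell^3)\le3Y_0+\ell^5$, and $Y_L$ is the number to be estimated. $\blacksquare$
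\end{pf}

\section{Optimal Upper Bound}

\begin{theorem}\label{main}
For every positive integer $r$ there is $\Delta_0$ such that every graph with maximum degree $\Delta\ge\Delta_0$ has a proper edge colouring with $\Delta+r+1$ colours that distinguishes any two $r$-neighbours of degree at least $\max\{r,2\}$.
\end{theorem}

Two leaves at distance at most $2$ either form an isolated edge or are distinguished by every proper colouring. So we obtain the following.

\begin{corollary}\label{cor}
If $G$ has no isolated edges, $\Delta\ge\Delta_0(r)$, and either $r\le2$ or $\delta\ge r$, then $\chi'_{a,r}(G)\le\Delta+r+1$.
\end{corollary}

The colours will be divided into two sets $A$ and $B$ and one spare colour. The set $A$ separates most pairs of vertices. The set $B$ finishes the work for degrees not close to $\Delta$, and the spare colour, used on a matching, finishes it for the rest.

Several ingredients have precedents. Treating small and large degrees separately, and recolouring a few edges with new colours, come from \cite{Hatami} and are also used in \cite{JL,P}. Balancing palettes by switching paths goes back to Balister, Kostochka, Li and Schelp \cite{BKLS}, and path switches are used to even out missing colours in \cite{GK}. The product inequality in Lemma~\ref{spreading} is the negative correlation of the symmetric exclusion process \cite{Liggett}. Rounding along trails in Stage One is similar to the rounding in \cite{PekP}, and the random reserve in Stage Five is in the spirit of \cite{DP}.

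\section{Proof of Theorem~\ref{main}}

Fix $r$ and put $\gamma=10^{-5}r^{-2}$, $\varepsilon=300\gamma r$ and $m_0=\lceil200r/\gamma\rceil$. Choose $g$ with $4^g\ge m_0+m_1$, and put $t=100\cdot4^g$ and $\tau=2t$. Implied constants depend only on $r$, and $\Delta$ is assumed large. We use the Local Lemma without further calculation for events of probability $e^{-\Omega(\ell^2)}$ that are independent of all but $\Delta^{O(1)}$ others.

A vertex is \emph{small} if its degree is at most $t$, \emph{large} if its degree exceeds $\Delta-t$, and \emph{medium} otherwise. \emph{Rivals} are $r$-neighbours of the same degree, this degree being at least $\max\{r,2\}$. Only rivals need to be distinguished, and $u$ has at most $d(u)\Delta^{r-1}$ of them. Let $E_0$ be the set of edges with both ends small. A pair $u,v$ of small rivals is \emph{loose} if some edge of $E_0$ other than $uv$ meets $u$ or $v$.

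\stage{Stage One: dividing the colours.}

\begin{claim}\label{c1}
There are disjoint sets $A,B$ of at least $\Delta/(10r)$ colours each, with $|A|+|B|=\Delta+\max\{r-1,1\}$, and a colouring of $G$ from $A\cup B$ such that:
\begin{itemize}
\item[(a)] $E_0$ is coloured from $A$, and $d_A(v)\ge r-1$ for every small $v$ with $d(v)\ge r$;
\item[(b)] if two small rivals are not loose, then one of them has a $B$-edge;
\item[(c)] every medium vertex sees at least $t/10$ colours of $A$, misses at least $t/10$ colours of $A$, and has at least two $B$-edges;
\item[(d)] if $r=1$, then every medium vertex is open in $B$, and every $x$ with $d_B(x)\ge\ell^3$ has at least $d_B(x)/3$ neighbours in $G_B$ that are open in $B$.
\end{itemize}
\end{claim}
\begin{pf}
Call a small vertex \emph{lonely} if it has degree at least $\max\{r,2\}$ and no small neighbour. Call an edge of $E_0$ \emph{lonely} if it joins rivals and meets no other edge of $E_0$. For (b) it is enough to provide a $B$-edge at each lonely vertex and at an end of each lonely edge.

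\emph{Suppose $r\ge3$.} Obtain $G^*$ by subdividing every lonely edge once and deleting the rest of $E_0$. Every cycle of $G^*$ contains a medium or large vertex. Put $f(v)=d_{G^*}(v)/r$. By total unimodularity, the bipartite double cover of $G^*$ has a subgraph in which both copies of each $v$ have degree $\lfloor f(v)\rfloor$ or $\lceil f(v)\rceil$. Averaging gives weights $0,\frac12,1$ on the edges of $G^*$, whose sum at $v$ lies between these two integers.

Consider a component of the graph of edges of weight $\frac12$. If it has vertices of odd degree, decompose it into trails, each such vertex being an end of exactly one, and round alternately to $0$ and $1$ along each trail. The sums stay within their bounds. Otherwise round alternately along an Euler tour starting at a medium or large vertex $x$. If the tour is odd, the sum at $x$ changes by $1$ in the direction we choose. We increase it if it is below $\lceil f(x)\rceil$, and decrease it otherwise. Thus all sums end in $\{\lceil f(v)\rceil-1,\lceil f(v)\rceil\}$, and those at small vertices are at least $\lfloor f(v)\rfloor$.

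Assign to $B$ the edges of $G-E_0$ of weight $1$, and to $A$ all other edges of $G$. A small vertex of degree $d\ge r$ has at most $\lceil d/r\rceil\le d-r+1$ edges assigned to $B$, which gives (a). Lonely vertices and ends of lonely edges have sum at least $1$, and subdividing vertices have sum at most $1$. This gives (b).

Put $b_0=\lceil\Delta/r\rceil$ and $a_0=\Delta-b_0+1$. We have $d_B\le b_0$ and $d_A\le a_0$ everywhere. As long as some $A$-edge joins two vertices with $d_A=a_0$, reassign it to $B$. This happens at most once at each vertex and keeps $d_B\le b_0$. By Theorem~\ref{vizing} we can now colour the two subgraphs with $a_0$ and $b_0+1$ colours. Add $r-3$ unused colours to $A$. A medium vertex of degree $d$ sees at least $2d/3-2$ and misses at least $2(\Delta-d)/3-1$ colours of $A$, and has $d_B\ge d/r-1$. This gives (c).

\emph{Suppose $r\le2$.} Let $Y$ be the set of lonely vertices of degree $2$. Colour $G-E_0-Y$ with $\Delta+1$ colours. Divide them into sides $P',P''$ with $|P'|=\lfloor(\Delta+1)/2\rfloor$, and match the sides, leaving at most one colour of $P''$ unmatched. For each $y\in Y$ add a new auxiliary matched pair of colours, and use it on the two edges at $y$. Apply Lemma~\ref{halving} to $G-E_0$, with the following demands:
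\begin{itemize}
\item a medium or large vertex with two coins has a coin edge on the side $P''$;
\item a lonely vertex of degree $3$ with two coins has a coin edge on the side $P'$;
\item if both ends of a lonely edge have coins, one of their coin edges is on the side $P''$.
\end{itemize}
Different demands concern different vertices. Each involves at least two attachments of coins, and each coin has two attachments. By Hall's theorem each demand can be given a coin of its own, so all can be met.

At a medium or large vertex, the number of edges on the side $P'$ now exceeds that on the side $P''$ by at most $1$. The reverse excess is at most $2$ for odd $\Delta$ and at most $3$ for even $\Delta$. So on each side the vertex has at most as many edges as there are genuine colours. We may therefore replace the auxiliary colours by genuine ones from the same sides. The colouring is proper, since each $y\in Y$ has one edge on each side.

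Every other lonely vertex also has edges on both sides. This follows from Lemma~\ref{halving}(c), unless the vertex has degree $3$, two coins and the unmatched colour, in which case it follows from its demand. Similarly each lonely edge has a $P''$-edge at one of its ends.

For $r=2$ put $A=P'$ and $B=P''$. For $r=1$ start with these sets and halve $A$ twice more, each time passing one side, including any unmatched colour, to $B$. A vertex that is not open in $B$ misses some colour of $A$. If it is not mobile, it becomes open in $B$. If it is mobile, it does so with probability at least $1/2$. By Theorem~\ref{read} and the Local Lemma, we can ensure in each of the two halvings that every neighbourhood in $G-E_0$ containing at least $\ell^2$ vertices not open in $B$ keeps at most $2/3$ of them.

In the end a medium or large vertex of degree $d$ has $|d_A-d/2|\le2$ if $r=2$, and $|d_A-d/8|\le4$ if $r=1$. In the latter case $|A|=\lfloor(\Delta+1)/8\rfloor$, and at most $\max\{4d/9,\ell^2\}$ neighbours of the vertex are not open in $B$. This gives (c) and (d). Finally colour $E_0$ greedily from $A$, which completes (a). $\blacksquare$
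\end{pf}

\stage{Stage Two: the colours of $A$.}

Let $F_A$ be the graph joining rivals that see the same colours of $A$, and put $D=\Delta^{2\gamma r}$.

\begin{claim}\label{c2}
We can recolour within $A$ so that:
\begin{itemize}
\item[(a)] medium vertices have degree at most $1$ in $F_A$;
\item[(b)] small vertices have degree at most $D$ in $F_A$, and at most $1$ if $r=1$, and those of positive degree have a $B$-edge;
\item[(c)] for every large $u$ and $T\subseteq A$, the set $X(u,T)$ of rivals of $u$ that miss exactly the colours $T$ of $A$ has size $O(\Delta^{r-(1-2\gamma)|T|})+\ell^5$.
\end{itemize}
\end{claim}
\begin{pf}
Quarter $A$ for $g$ rounds. By Claim~\ref{c1}(c) and (Q3), every medium vertex is mixed in all $4^g$ blocks. Join medium rivals with equal profiles. This graph has maximum degree at most $\Delta^r$. For each of $m_0$ blocks in turn, apply Lemma~\ref{thinning}(i) to that block and its successive parts for $\lfloor\gamma\ell/2\rfloor$ rounds, stopping once the maximum degree is at most $2n_0$. This degree is reached, because $m_0\lfloor\gamma\ell/2\rfloor\ge80r\ell$. Then apply Lemma~\ref{thinning}(iii) to $m_1$ further blocks. Now (a) holds, and survives every recolouring within blocks. All blocks have size at least $\Delta^{1-\gamma}$.

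Partition the blocks into \emph{windows} of size between $\Delta^\gamma$ and $3\Delta^\gamma$. Apply Lemma~\ref{spreading} to $G_A$, with all vertices unclustered. Let $R$ consist of the small and large vertices, with $T(v)$ the set of seen colours for small $v$ and of missed colours for large $v$. Let $\mathcal X$ consist of the sets of rivals of the vertices of $R$, and $\mathcal Z$ of the unions of at most $\tau$ windows. This gives (c). It also shows that a small vertex $u$ has
$$O\big(\Delta^{r-1-(1-2\gamma)d_A(u)}\big)+\ell^5$$
\emph{close} rivals, meaning rivals with the same profile with respect to the windows. By Claim~\ref{c1}(a) their number is at most $D$. It is at most $2\ell^5$ if $u$ is \emph{rich}, that is, if $d_A(u)\ge r$.

Now recolour edges of $E_0$ within windows so as to minimize the number of loose pairs of rich vertices in $F_A$. Suppose such a pair $u,v$ remains. Take $yy'\in E_0$ with $y\in\{u,v\}$ and $y'\notin\{u,v\}$. Its window contains a colour seen neither by $y,y'$ nor by any close rival of a rich vertex among $y,y'$. Giving this colour to $yy'$ does not affect whether $y$ and $y'$ have equal palettes in $A$. It separates $u$ from $v$ and creates no new pair, a contradiction. So no such pair remains.

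Small vertices adjacent in $F_A$ have equally many $B$-edges. If they had none, they would be rich, and loose by Claim~\ref{c1}(b), which is impossible. If $r=1$, every small vertex with a rival meets $E_0$ and so is rich. Hence only lonely edges join small vertices in $F_A$. This proves (b). $\blacksquare$
\end{pf}

The $A$-edges keep their colours from now on, so $F_A$ is fixed.

\stage{Stage Three: preparing the colours of $B$.}

We next partition $B$ into blocks. Let $F$ consist of the edges of $F_A$ between small or medium vertices with equal profiles with respect to these blocks.

\begin{claim}\label{c3}
After adding one colour to $B$ if $r\ge2$, so that $|A|+|B|=\Delta+r$, we can recolour within $B$ and partition $B$ into blocks of size at least $\Delta^{1-\varepsilon}$ so that:
\begin{itemize}
\item[(a)] every component of $F$ has at most $\Delta^\varepsilon/t$ vertices;
\item[(b)] for every edge $uv$ of $F$ with medium ends there is a block $P$ in which $u,v$ are mixed and such that $uv$ is not an isolated edge of $G_P$;
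\item[(c)] for every block $P$, each $x$ with $d_P(x)\ge|P|^{1/2}$ has at least $|P|^{-1/5}d_P(x)$ neighbours in $G_P$ that are open in $P$.
\end{itemize}
\end{claim}
\begin{pf}
For $r=1$ take $B$ as the only block and use Claims~\ref{c1} and~\ref{c2}. Let $r\ge2$. The small vertices of positive degree in $F_A$ are mixed in $B$. Apply Lemma~\ref{thinning}(i) repeatedly, and then (ii), to the subgraph of $F_A$ they induce. After at most $80\ln D+O(1)$ rounds its components, which we call \emph{islands}, have fewer than $n_0$ vertices. There are $m=O(\Delta^{222\gamma r})$ blocks, all of size at least $\Delta^{1-\varepsilon}$.

Fix a block $P_0$, and one colour in each of the other blocks. The edges with these colours are \emph{candidates}. A vertex \emph{touches} an island if it belongs to it or has an $F_A$-neighbour in it. Two distinct candidates \emph{clash} if they share a vertex or some island is touched by an end of each. A candidate clashes with $O(m+D^2)<\Delta^\varepsilon-1$ others.

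Select each candidate independently with probability $p=\Delta^{-1/10}$. Let $M_0$ be the matching formed by the selected candidates that clash with no selected one. Recolour $M_0$ with the new colour, and add this colour to $P_0$.

Every vertex $w$ is now open in any given block $P$ with probability at least $p/2$. For $P=P_0$ it suffices that $M_0$ avoids $w$. For $P\ne P_0$, either $w$ was already open, or it meets a candidate coloured from $P$, which enters $M_0$ with probability at least $p(1-p\Delta^\varepsilon)$. Suppose $x$ had $n\ge\Delta^{1/3}$ neighbours in $G_P$ before the recolouring. By Theorem~\ref{read} with $\kappa=2\Delta^\varepsilon$, the probability that fewer than $pn/4$ of them are now open in $P$ is $e^{-\Omega(\ell^2)}$. This event depends only on selections within a bounded distance of $x$, so the Local Lemma lets us avoid all such events. The neighbourhood of $x$ in $G_P$ has changed by at most one vertex, and (c) follows.

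Vertices not covered by $M_0$ keep their profiles. No candidate has two small ends, so each island is touched by at most one covered vertex. Hence a component of $F$ on small vertices is a single vertex, or lies in an island, or lies in the union of one covered vertex and the islands of its $F_A$-neighbours. It has at most $1+n_0D$ vertices. Together with Claim~\ref{c2}(a) this gives (a).

For (b), note that $u$ is open in some block, because $B$ has gained a colour. If $u$ is open in all blocks, choose one containing the colour of an edge at $u$ other than $uv$. Otherwise $u$ sees all colours of some block. By (Q3) it then sees at least two colours of every block, and we choose one in which it is open. $\blacksquare$
\end{pf}

\stage{Stage Four: the colours of $B$.}

\begin{claim}\label{c4}
We can recolour within the blocks of $B$ so that all small and medium rivals are distinguished, and at most $\Delta^{1/100}$ rivals of any large vertex have any given palette.
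\end{claim}
\begin{pf}
Obtain $H$ from $G_B$ by splitting each small vertex into leaves, one for each of its $B$-edges. For each component of $F$ on small vertices, including single vertices, let all the leaves arising from it form a cluster. Let the ends of each edge of $F$ between medium vertices form a cluster too. Every good colouring of $H$ is proper on $G_B$. If it arises by recolouring within blocks, then it distinguishes all small and medium rivals: those adjacent in $F$ by goodness, and the others by their colours from $A$ or their profiles.

Assign each clustered leaf to the block containing the colour of its edge, and each medium pair to a block given by Claim~\ref{c3}(b). For each block $P$ apply Lemma~\ref{separation} to $H_P$, with the clusters restricted to the vertices assigned to $P$. Its hypotheses hold by Claim~\ref{c3}, since $\Delta^\varepsilon\le|P|^{1/20}$ and no $B$-edge joins two small vertices. We obtain a good colouring of $H$.

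Now apply Lemma~\ref{spreading} to $H$, with $R$ the set of large vertices and $T(v)$ the set of colours of $B$ missed by $v$. Let $\mathcal X$ consist of the sets $X(u,T)$, and $\mathcal Z$ of all sets of at most $\tau$ colours of $B$. Every large vertex misses between $r$ and $\tau$ colours of $A\cup B$. Let $T\subseteq A$ and $T'\subseteq B$ with $r\le|T|+|T'|\le\tau$. By Claim~\ref{c2}(c), the number of rivals of a large vertex that miss exactly $T\cup T'$ is at most
$$\Big(O\big(\Delta^{r-(1-2\gamma)|T|}\big)+\ell^5\Big)\,O\big(\Delta^{-(1-\varepsilon)|T'|}\big)+\ell^5=O(\Delta^{\varepsilon r}).$$
This is at most $\Delta^{1/100}$, because $\varepsilon r=0.003$. $\blacksquare$
\end{pf}

\stage{Stage Five: the spare colour.}

Let $F_0$ join the rivals that still have equal palettes. Its edges join only large vertices, and $\Delta(F_0)\le\Delta^{1/100}$. Two $B$-edges $e,f$ \emph{conflict} if there are rivals $y\in e$ and $z\in f$ with
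$$S(y)\setminus\{c(e)\}=S(z)\setminus\{c(f)\}.$$
An edge conflicts with itself only if it belongs to $F_0$. Given $e$ and $y$, the vertex $z$ determines $f$. If $y$ is not large, then $z$ is one of its at most $D$ neighbours in $F_A$. If $y$ is large, there are at most $\tau+1$ possibilities for $S(z)$. So by Claim~\ref{c4} each edge conflicts with fewer than $\Delta^{1/50}-1$ others.

Put $b=|B|$, $p=\Delta^{-1/10}$ and $\rho=\Delta^{-1/20}$. Select each $B$-edge not in $F_0$ with probability $p$, and mark each large vertex with probability $\rho$, all independently. Let $J$ consist of the selected edges that conflict with no selected edge. Let $W$ consist of the large vertices that are unmarked or have a marked $F_0$-neighbour. Then no two edges of $J$ conflict, and every edge of $F_0$ has an end in $W$.

The expected degree in $J$ of a large vertex is at least
$$(b-\tau-\Delta^{1/100})\,p\,(1-p\Delta^{1/50})=(1-o(\rho))pb.$$
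Any given vertex lies in $W$ with probability at most $1-0.9\rho$. So the expected number of $J$-neighbours in $W$ of any vertex is at most $(1-0.9\rho)pb$. Apply Theorem~\ref{read} to both counts with $\kappa=\Delta^{1/50}$, $\eta=\rho/10$ and $a=\rho pb/10$. Each differs from its mean by more than $\rho pb/5$ with probability $e^{-\Omega(\ell^2)}$, and each depends only on choices within a bounded distance. Put $n=\lceil(1-\rho/2)pb\rceil$. By the Local Lemma we may assume that, in $J$,
\begin{itemize}
\item every vertex of $W$ has at least $n$ neighbours, and
\item every vertex has fewer than $n$ neighbours in $W$.
\end{itemize}

Let $U$ be any set of vertices and $C\subseteq W$ a component of $J-U$. If $|C|\le n$, then $C$ sends at least $|C|(n-|C|+1)\ge n$ edges to $U$. If $|C|>n$, it sends at least $n$ edges to $U$ as well, since each of its vertices has a neighbour outside $W$. Each vertex of $U$ receives fewer than $n$ edges from $W$, so there are at most $|U|$ such components. By Theorem~\ref{tutte}, $J$ has a matching $M$ covering $W$.

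Recolour $M$ with one new colour, and consider two rivals. If $M$ covers exactly one of them, the new colour distinguishes them. If $M$ covers neither, they are not adjacent in $F_0$ and their palettes are unchanged. If $M$ covers both, they are distinguished because no edge of $M$ conflicts with itself or with another edge of $M$. We have used $|A|+|B|+1=\Delta+r+1$ colours, and Theorem~\ref{main} follows. $\blacksquare$

\section{Comments}

If $\Delta<\Delta_0(r)$, give different colours to any two edges at distance at most $r+1$ in the line graph. This uses a number of colours bounded in terms of $r$, and it distinguishes all $r$-neighbours when there are no isolated edges. Together with Corollary~\ref{cor} this yields the following.

\begin{corollary}
Conjecture~\ref{conjP} holds for every $r$, with $\delta_0=r$.
\end{corollary}

By Observation~\ref{lower}, the constant $r+1$ in Corollary~\ref{cor} cannot be lowered for any $r$, even for regular graphs. By \cite{P}, the condition $\delta\ge r$ cannot be weakened for $r\ge7$. We do not decide whether $\delta\ge r-1$ suffices for $3\le r\le6$. Our threshold $\Delta_0$ is very large, and Conjecture~\ref{conjZ} remains open for maximum degrees between $4$ and $\Delta_0(1)$.

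\end{document}
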